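# Quantum-accelerated mesh solvers beyond the conjugate gradient bound via harmonic subspaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Engineering simulation needs the whole solution of a linear system as a classical vector, and reading that vector out normally cancels the speedup of a quantum solver. The quantum-accelerated conjugate gradient (QACG) method of Miyashita and Shimada obtains its advantage for the 3D Poisson equation by treating readout as free. Here we prove a speedup in which preprocessing, loading and readout are all counted.

Every positive definite system on a 3D mesh, with $N$ unknowns and condition number $\kappa$, can be solved to accuracy $\varepsilon$ in time $N\kappa^{3/10+o(1)}\operatorname{polylog}(N/\varepsilon)$, given quantum-readable classical memory (QRAM). Conjugate gradients takes $N\kappa^{1/2}$. The coefficients, the spectrum and the right-hand side are arbitrary. Without fast matrix multiplication the exponent is $3/8$. A second algorithm needs only a block encoding of the matrix, with no further QRAM. It gives a polynomial speedup for finite element, indefinite and nonsymmetric systems in every fixed dimension $d\ge2$.

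## I. Introduction

A quantum linear solver prepares a state proportional to $A^{-1}b$ at a cost that can be logarithmic in the dimension [2]. In computer-aided engineering, however, both the input and the output are classical arrays. Moving them to and from the quantum processor is often more expensive than solving the system classically.

Miyashita and Shimada [1] proposed dividing the work by spectrum. In their QACG method, a quantum solver inverts the eigenvalues below a cutoff, and conjugate gradients (CG) finishes from the resulting initial guess. Their Theorem 3 gives the runtime

$$
\mathcal T_{\rm QACG}=\mathcal T_{\rm HHL}(\kappa')+\mathcal T_{\rm CG}(\kappa''),\qquad \kappa'\kappa''=\kappa. \tag{1}
$$

The conversion of the quantum state into a classical vector is assigned no cost in (1). The circuits also use the Fourier eigenbasis of the periodic Laplacian, in which case the fast Fourier transform already solves the system in nearly linear time.

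This leaves open whether a quantum processor can improve on CG when every step is charged and no eigenbasis is known. We show that it can, for all positive definite mesh systems in three dimensions. For every fixed $\eta>0$ the total runtime is

$$
\mathcal T=\widetilde{\mathcal O}\big(N\kappa^{3/10+\eta}\big). \tag{2}
$$

To our knowledge, the best previous general bound for this class, classical or quantum, is the smaller of the CG and nested dissection bounds. Equation (2) is polynomially below both whenever $\kappa=N^c$ with $0<c<5/3$.

The main change is the subspace on which the quantum processor works. The low-energy eigenspace is unknown and can have dimension comparable to $N$. We use the vectors that satisfy the homogeneous equations inside boxes of side $\ell$. This space has dimension $\mathcal O(N/\ell)$ for every mesh matrix, and a basis can be computed box by box.

Section II reviews earlier solvers. Section III describes the algorithms, Sec. IV gives their runtime and resources, and Sec. V discusses limitations. The appendices contain the formal statements and all proofs.

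We write $\|\cdot\|$ for the 2-norm, $\|v\|_A^2=v^TAv$, and $\log=\log_2$. The notation $\widetilde{\mathcal O}$ hides powers of the logarithms of $N$, the condition number, the inverse accuracy and the inverse failure probability.

## II. Solving linear systems on meshes

### A. Classical solvers

For a sparse symmetric positive definite (SPD) matrix, CG costs $\widetilde{\mathcal O}(N\sqrt\kappa)$ [3]. For a general sparse matrix with condition number $K$, CG on the normal equations costs $\widetilde{\mathcal O}(NK)$.

Let $\omega\in(2,3]$ be any constant such that $s\times s$ real matrices can be multiplied in $\mathcal O(s^\omega)$ operations. Every $\omega>9/4$ is admissible [5]. In 3D, nested dissection [4] factors the matrix in $\mathcal O(N^{2\omega/3})$ operations and then takes $\mathcal O(N^{4/3})$ per right-hand side.

Faster methods need more structure. Multigrid uses ellipticity, and Laplacian solvers use diagonal dominance [6]. Incomplete nested dissection combines local elimination with iteration, as we do, but applies to special trusses and simplicial complexes [7].

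### B. Quantum solvers

A solution state costs $\widetilde{\mathcal O}(\kappa)$ queries [8], and tomography of a general state takes about $N$ preparations even at constant accuracy [9]. Harkness et al. [10] combine these with iterative refinement to obtain $\widetilde{\mathcal O}(N\kappa^2)$ queries for sparse matrices. They report an unpublished improvement by Gilyén et al. to linear dependence on $\kappa$. Neither bound is below that of CG.

The split (1) is limited in the same way. Even granting the cost $\kappa'$ per state used in Ref. [1], general tomography turns it into

$$
N\kappa'+N\sqrt{\kappa/\kappa'}\ \ge\ N\kappa^{1/3}.
$$

Quantum finite element methods, including those with multilevel or Schwarz preconditioners, produce a state or a functional of the solution [11]. Block encodings of hierarchical matrices appear in Ref. [12], and a variational coarse-grid warm start in Ref. [13].

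The closest tool to ours is due to Chen, Gilyén and de Wolf [14]. They approximate a dense $s\times s$ matrix–vector product, with classical output, in time $s^{3/2+o(1)}$ at constant accuracy. Our Lemmas 3 and 4 are elementary versions of their subroutines.

## III. Quantum acceleration in harmonic subspaces

### A. Nested harmonic bases

Call a vector *harmonic* in a box if it satisfies the homogeneous equations at the interior vertices of the box. Such a vector is also harmonic in every sub-box. An orthonormal basis for boxes of side $\ell=2^h$ therefore factors as

$$
\Phi_h=W_1W_2\cdots W_h, \tag{3}
$$

where each $W_j$ is a block-diagonal isometry. In 3D, $W_j$ has $\mathcal O(N/8^j)$ dense blocks of order $\mathcal O(4^j)$. This is an exact version of the nested bases used in hierarchical direct solvers [15].

### B. Positive definite systems

Solving with $A+\ell^{-2}I$ on overlapping boxes of side $\ell$ gives a Schwarz preconditioner that reduces the iteration count to $\sqrt\kappa/\ell$. Applied classically through (3), it gains nothing, because the dense factors have about $N\ell$ entries.

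On a quantum processor, a block of order $s$ costs $s^{3/2}$ instead of $s^2$. Each level of (3) then costs

$$
(N/8^j)\,(4^j)^{3/2}=N. \tag{4}
$$

These products have low accuracy, and the local systems have condition number up to about $\ell^2$. Ordinary iterative refinement [17] would ask for accuracy $\ell^{-2}$, which would cancel the gain. We instead lower the shift from $1$ to $\ell^{-2}$ in about $\sqrt{\log\ell}$ stages and refine once at each stage. Chains of decreasing shifts are a familiar device [18]. Here they give high accuracy at an overhead of $2^{\mathcal O(\sqrt{\log\ell})}$.

The outer loop is the fixed-coefficient form of the preconditioned CG recurrence. It has the same worst-case rate, and its response to inexact preconditioning is easy to control [19].

**Algorithm 1 (SPD systems in 3D).**

1. Choose $\ell\approx\kappa^{1/(4\omega-4)}$ and eight shifted tilings by cubes of side $\ell$.
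2. For each tiling and each shift in the chain, compute the dense factors classically and store them in QRAM (Lemmas 1 and 2).
3. Set $x_{-1}=x_0=0$. Repeat $\widetilde{\mathcal O}(\sqrt\kappa/\ell)$ times:
   - compute $r_k=b-Ax_k$ classically;
   - compute $z_k\approx Pr_k$ by quantum products, where $P$ is the Schwarz preconditioner (Lemmas 4, 7 and 8);
   - set $x_{k+1}=x_k+(1+\theta)^2z_k+\theta^2(x_k-x_{k-1})$, with $\theta$ as in Lemma 9.

### C. General systems without QRAM

Let $M$ be any nonsingular mesh matrix with condition number $K$. Once the interior equations of all boxes hold, the error is harmonic. It is then described by $\mathcal O(N/\ell)$ coefficients, and the residual has $\mathcal O(N/\ell)$ nonzero entries.

Only $\widetilde{\mathcal O}(N/\ell)$ runs of a quantum solver are needed to read these coefficients. We perform the runs side by side, so that one sorting network serves all their table lookups [20].

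**Algorithm 2 (general systems in $d$ dimensions).**

1. Choose $\ell\approx K^{1/((d-1)(\omega-1))}$ and compute (3).
2. Compute the minimum-norm $x$ that satisfies all interior equations. Set $E=K\|b\|$.
3. While $E>\varepsilon\|b\|$:
   - estimate the harmonic coefficients $c$ of $M^{-1}(b-Mx)$ on the quantum processor (Lemma 6);
   - set $x\leftarrow x+\Phi_hc$ and $E\leftarrow3E/4$.

The map $c\mapsto\Phi_hc$ is an explicit replacement for the idealized decoder of Ref. [1].

## IV. Performance estimation

**Definition 1 (Mesh matrix).** Fix constants $d\ge2$ and $q\ge1$, and let $n\ge4$ be a power of two. Place $q$ unknowns at each vertex of the torus $\mathbb Z_n^d$, so that $N=qn^d$. Two vertices are *neighbors* if their $\ell_\infty$ distance is at most one. A *mesh matrix* is a real $N\times N$ matrix whose nonzero entries join only neighbors.

Nonperiodic problems are included by padding with identity rows. Wider stencils and quasi-uniform finite element meshes on a fixed domain are included by collecting a constant number of nodes into each vertex. Both algorithms receive the matrix and $b$ as classical data, together with a bound on the condition number.

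### A. Runtime estimation

Put

$$
\gamma_d=1-\frac1{(d-1)(\omega-1)}. \tag{5}
$$

Algorithm 1 costs $\widetilde{\mathcal O}(N\kappa^{\gamma_3/2+o(1)})$ by Theorem 1. Algorithm 2 costs $\widetilde{\mathcal O}(NK^{\gamma_d})$ by Theorem 2, and $\widetilde{\mathcal O}(N\kappa^{\gamma_d/2})$ for stiffness matrices by Corollary 2. These are total counts of classical and quantum operations.

The table lists 3D costs with the full solution as output. It omits logarithms and arbitrarily small constants in the exponents.

| Method | SPD | SPD, $\kappa=N^{2/3}$ | SPD, $\kappa=N^{4/3}$ | General |
|---|---|---|---|---|
| CG | $N\kappa^{1/2}$ | $N^{4/3}$ | $N^{5/3}$ | $NK$ |
| Nested dissection, $\omega\to9/4$ | $N^{3/2}$ | $N^{3/2}$ | $N^{3/2}$ | $N^{3/2}$ |
| Quantum solver with tomography | $N\kappa$ | $N^{5/3}$ | $N^{7/3}$ | $NK$ |
| This work, $\omega=3$ | $N\kappa^{3/8}$ | $N^{5/4}$ | $N^{3/2}$ | $NK^{3/4}$ |
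| **This work, $\omega\to9/4$** | $N\kappa^{3/10}$ | $N^{6/5}$ | $N^{7/5}$ | $NK^{3/5}$ |

The two middle columns are the usual scalings of second-order and fourth-order operators.

Repeated solves also improve. For $\kappa=\operatorname{poly}(N)$, after a setup with the cost of nested dissection, each right-hand side takes $N^{1+o(1)}$ operations instead of $N^{4/3}$ (Corollary 1).

### B. Resource estimation

Algorithm 1 uses $\widetilde{\mathcal O}(1)$ working qubits and $\widetilde{\mathcal O}(N\ell)$ bits of QRAM. As $\omega\to9/4$, the memory is $\widetilde{\mathcal O}(N\kappa^{1/5})$.

Algorithm 2 uses $\widetilde{\mathcal O}(N/\ell)$ qubits and a block encoding of $M$. If small circuits compute the entries of $M$, the block encoding is itself a small circuit [21, Lemma 48]. The speedup then holds in the ordinary gate model, for an arbitrary classical right-hand side.

## V. Conclusion

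The free readout and the Fourier structure assumed in QACG can both be removed. Working in harmonic subspaces lowers the exponent of $\kappa$ from $1/2$ to $3/10$ for every SPD system on a 3D mesh, with polylogarithmic dependence on the accuracy.

The comparison is with known classical algorithms, and we prove no classical lower bound. Where a nearly linear solver exists, as for the Poisson equation, no method that outputs $N$ numbers can gain a polynomial factor. Classical work is counted in exact arithmetic, as in the standard CG bound. Algorithm 1 assumes cheap QRAM, which is a strong hardware assumption [27], and Algorithm 2 needs many qubits. The results are asymptotic, and we make no claim about crossover sizes.

Two questions remain open. One is whether the exponent $3/10$ is possible with few qubits and no QRAM. The other is whether any worst-case speedup holds for sparse matrices without small separators.

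## Appendices

Appendix A constructs the harmonic bases. Appendix B gives the quantum circuits. Appendix C analyzes the preconditioner and the propagation of errors. Appendix D proves the runtime bounds.

### Appendix A: Construction of the harmonic bases

Fix a nonsingular mesh matrix $M$ and a tiling by cubes of side $\ell=2^h$, where $2\le\ell\le n/2$. Repeated bisection gives *level-$j$ boxes* of side $2^j$ for $0\le j\le h$. Subscripts on matrices select the unknowns at the indicated vertices.

For a box $t$, let $t^\circ$ be the vertices all of whose neighbors lie in $t$, and let $\partial t=t\setminus t^\circ$. Define

$$
\mathcal H_t=\ker M_{t^\circ,t}.
$$

The rows of $M$ at $t^\circ$ are linearly independent and supported in $t$. Hence at level $j$

$$
s_j:=\dim\mathcal H_t=q|\partial t|=\mathcal O(2^{(d-1)j}),\qquad m_j:=\sum_t\dim\mathcal H_t=\mathcal O(N/2^j).
$$

For $j\ge1$, let $\Lambda_t$ be the union of $\partial c$ over the $2^d$ children $c$ of $t$, and let $\Gamma_t=\Lambda_t\cap t^\circ$. Then $\Lambda_t$ is the disjoint union of $\Gamma_t$ and $\partial t$.

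**Lemma 1 (Nested bases).** In $\mathcal O(N\ell^{(d-1)\omega-d})$ operations one can compute matrices $W_j=\bigoplus_tW_t$ with orthonormal columns, with one block of size $2^ds_{j-1}\times s_j$ per level-$j$ box, such that $\Phi_j=W_1\cdots W_j$ has range $\bigoplus_t\mathcal H_t$. Afterwards, $\widetilde{\mathcal O}(N\ell^{d-2})$ operations suffice to multiply by $\Phi_j$ or to compute $(I-\Phi_h\Phi_h^T)M^{-1}b$.

*Proof.* We construct an orthonormal basis $\Phi_t$ of each $\mathcal H_t$, starting from the identity at level zero. We store explicitly only its rows in the *shell* of $t$, meaning the two outer layers of vertices. There are $\mathcal O(s_j)$ such rows.

Let $\Phi'_t=\bigoplus_c\Phi_c$ and form the square matrix

$$
L_t=M_{\Lambda_t,t}\,\Phi'_t .
$$

Every neighbor in $t$ of a vertex of $\Lambda_t$ lies in the shell of a child. So the stored rows give $L_t$ in $\mathcal O(s_j^2)$ operations.

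Let $J_t$ consist of the rows of $L_t$ at $\Gamma_t$. Then $\mathcal H_t=\Phi'_t\ker J_t$. This kernel has dimension $s_j=q|\Lambda_t|-q|\Gamma_t|$, so $J_t$ has full row rank.

A full QR factorization of $J_t^T$ takes $\mathcal O(s_j^\omega)$ operations [22]. It yields an orthonormal basis $W_t$ of $\ker J_t$ and the pseudoinverse $J_t^+$. Set $\Phi_t=\Phi_t'W_t$. The shell of $t$ lies in the shells of its children, so one more matrix product gives the rows to be stored. Since $(d-1)\omega>d$, the total cost is

$$
\sum_{j\le h}\mathcal O\big(N2^{-dj}2^{(d-1)\omega j}\big)=\mathcal O(N\ell^{(d-1)\omega-d}).
$$

Multiplication by $W_j$ costs $\mathcal O(m_{j-1}s_j)=\mathcal O(N2^{(d-2)j})$, which proves the claim about $\Phi_j$.

For the last claim, start from $x=0$. For $j=1,\dots,h$, add $\Phi_t'J_t^+(b-Mx)_{\Gamma_t}$ on every level-$j$ box $t$. This enforces the equations at $\Gamma_t$. It preserves the equations in the interiors of the children, because the correction is harmonic there.

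At the end, $M^{-1}b-x\in\operatorname{range}\Phi_h$. Each correction is orthogonal to $\mathcal H_t$, and the restriction to $t$ of any vector in $\operatorname{range}\Phi_h$ lies in $\mathcal H_t$. Thus $x\perp\operatorname{range}\Phi_h$, and $x$ is the stated projection. ∎

**Lemma 2 (Telescoping inverse).** Suppose $M$ is SPD, and let $M_j=\bigoplus_tM_{t,t}$, the sum being over level-$j$ boxes. Within the setup cost of Lemma 1, one can compute matrices $X_j=\bigoplus_tX_t$ with blocks of order $2^ds_{j-1}$ such that

$$
M_h^{-1}=M_0^{-1}+\sum_{j=1}^h\Phi_{j-1}X_j\Phi_{j-1}^T,\qquad\|X_j\|\le\|M^{-1}\|. \tag{6}
$$

*Proof.* Fix $t$, and put $M'=\bigoplus_cM_{c,c}$, $C=M_{t,t}-M'$ and $\Delta=M_{t,t}^{-1}-M'^{-1}$. The matrix $C$ vanishes outside $\Lambda_t\times\Lambda_t$.

Hence $M'\Delta=-CM_{t,t}^{-1}$ has zero rows outside $\Lambda_t$, so the columns of $\Delta$ lie in $\operatorname{range}\Phi_t'$. By symmetry, $\Delta=\Phi'_tX_t\Phi_t'^T$ for some $X_t$ with $\|X_t\|=\|\Delta\|$. Both inverses in $\Delta$ lie between $0$ and $\|M^{-1}\|I$, so $\|\Delta\|\le\|M^{-1}\|$. Summing over boxes and levels gives (6).

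It remains to compute $X_t$. Let $L_t'=M'_{\Lambda_t,t}\Phi_t'$, which is also available from the stored rows. The matrices $M_{t,t}\Phi_t'$ and $M'\Phi_t'$ have full column rank and vanish outside the rows $\Lambda_t$. So $L_t$ and $L_t'$ are invertible. The identity $M_{t,t}\Delta M'=-C$ now gives

$$
X_t=-L_t^{-1}\,C_{\Lambda_t,\Lambda_t}\,L_t'^{-T},
$$

at cost $\mathcal O(s_j^\omega)$. ∎

### Appendix B: Quantum circuits

**Definition 2 (Cost model).** The cost of an algorithm is its total number of operations of the following kinds.

- Classical memory accesses, comparisons and exact real arithmetic operations, including square roots.
- Measurements and one- and two-qubit gates on arbitrary qubits.
- Where QRAM is allowed, classical writes to a table $f$ and reads $|i\rangle|y\rangle\mapsto|i\rangle|y\oplus f(i)\rangle$.
- Where a block encoding of $M$ is given, controlled calls to it or its inverse. It is a unitary on $\widetilde{\mathcal O}(1)$ qubits with top-left block $M/\alpha$, where $1\le\alpha=\mathcal O(1)$.

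To *load* a real vector of norm at most one, complete it to a unit vector with one extra coordinate. Then prepare it one qubit at a time, looking up each rotation angle from the preceding bits [23]. If the vector has $s$ nonzero entries, this uses $\widetilde{\mathcal O}(1)$ gates and lookups. The tables have $\mathcal O(s)$ entries each and are computed in time $\widetilde{\mathcal O}(s)$. A load can be controlled on an index by including that index in the table keys.

Our algorithms use polynomially many rotations. Rounding the angles to $\widetilde{\mathcal O}(1)$ bits therefore changes the output distribution by less than half the allowed failure probability, and we treat the angles as exact. The only other source of failure is Lemma 3. We assign each call to it a small enough failure probability for a union bound, and condition on success.

**Lemma 3 (Readout; cf. [14]).** Suppose a circuit $U$ produces real amplitudes $z_1,\dots,z_m$ on $m$ designated basis states, and that their uniform superposition $|u\rangle$ takes $\widetilde{\mathcal O}(1)$ gates to prepare. Then $\mathcal O(m\delta^{-2}\log(2/p))$ independent runs, each using controlled-$U$ once, give $\hat z$ with $\|\hat z-z\|\le\delta$ with probability at least $1-p$.

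*Proof.* Prepare $(|0\rangle U|0\rangle+|1\rangle|u\rangle)/\sqrt2$, apply a Hadamard gate to the first qubit, and measure. The bit $a$ occurs with designated state $i$ with probability $(z_i+(-1)^am^{-1/2})^2/4$. In that case let $Y$ be $(-1)^a\sqrt m$ times the $i$th unit vector. Otherwise let $Y=0$.

Then $\mathbb EY=z$ and $\|Y\|\le\sqrt m$. The mean $\hat z$ of $k$ samples satisfies $\mathbb E\|\hat z-z\|\le\sqrt{m/k}$. By McDiarmid's inequality, the error exceeds $\sqrt{m/k}+\delta/2$ with probability at most $e^{-k\delta^2/(8m)}$. ∎

We pad index ranges to powers of two, so that Hadamard gates prepare $|u\rangle$.

**Lemma 4 (Approximate products; cf. [14]).** Let $Z$ be real and block diagonal with $\|Z\|\le1$, and let it have $\beta$ blocks of size at most $s\times s$. With QRAM and $\widetilde{\mathcal O}(\beta s^2)$ preprocessing, for any $v$ and $0<\delta\le1$ one can compute $Zv$ to error $\delta\|v\|$ at cost $\widetilde{\mathcal O}(\beta s^{3/2}\delta^{-3})$.

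*Proof.* Pad the blocks to order $s$, a power of two, and assume $\|v\|=1$. Load $\sum v_{t,j}|t\rangle|j\rangle$. Controlled on $(t,j)$, load column $j$ of block $t$ into a fresh register. Then apply Hadamard gates to the $j$ register. The amplitude of $|t\rangle|0\rangle|i\rangle$ is now $(Zv)_{t,i}/\sqrt s$.

Write $\sin\varphi=\|Zv\|/\sqrt s$, and let $k$ be the largest odd integer at most $\max(1,\sqrt{\delta s})$. After $(k-1)/2$ rounds of amplitude amplification [24], these amplitudes form the vector

$$
g\,\frac{k}{\sqrt s}\,Zv,\qquad g=\frac{\sin k\varphi}{k\sin\varphi}.
$$

If $k=1$ or $\varphi=0$, take $g=1$. Otherwise $k\varphi\le\frac\pi2\sqrt\delta$, so $1\ge g\ge1-(k\varphi)^2/6\ge1-\delta/2$.

Apply Lemma 3 with accuracy $\delta k/(2\sqrt s)$ and rescale by $\sqrt s/k$. This takes $\widetilde{\mathcal O}(\beta s^2/(k\delta)^2)$ runs of cost $\widetilde{\mathcal O}(k)$ each. The bound follows from $k\ge\sqrt{\delta s}/3$. ∎

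**Lemma 5 (Batched lookups [20]).** One lookup on each of $k$ registers, into a common table of $m$ entries with $\widetilde{\mathcal O}(1)$-bit keys and values, takes $\widetilde{\mathcal O}(k+m)$ gates and $\widetilde{\mathcal O}(k)$ qubits without QRAM.

*Proof.* Split the table into $\lceil m/k\rceil$ pieces of at most $k$ entries. For each piece, sort its records together with the $k$ queries, spread each value along its run of equal keys, and route the answers back. This is a Boolean circuit of size $\widetilde{\mathcal O}(k)$. Compute it reversibly, XOR the answers into the targets, and uncompute. The result is exactly the tensor product of the $k$ lookups. ∎

**Lemma 6 (Harmonic coefficients).** Let $\|M\|\le1$ and $\|M^{-1}\|\le K$, and suppose a block encoding of $M$ and the factors of Lemma 1 are given. Let $e\in\operatorname{range}\Phi_h$. From $r=Me$ and a number $E\ge\|e\|$, one can compute $c$ with

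$$
\|e-\Phi_hc\|\le3E/4 .
$$

The cost is $\widetilde{\mathcal O}(NK/\ell+N\ell^{d-2})$, with $\widetilde{\mathcal O}(N/\ell)$ qubits and no QRAM.

*Proof.*

*Preparing the error.* Following Dalzell [8], we express the solution as a kernel vector. Let $G=[\,M,\ -r/E\,]$, of size $N\times(N+1)$. Since $GG^T\succeq MM^T\succeq K^{-2}I$, the kernel of $G$ is spanned by $(e,E)$ and its other singular values are at least $1/K$.

Since $\|r\|\le E$, we can load $-r/(\alpha E)$. An equal-weight linear combination of this load and the given block encoding yields a unitary $U$ with $\Pi_{\rm out}U\Pi_{\rm in}=G/(2\alpha)$. Put

$$
V=(2\Pi_{\rm in}-I)\,U^\dagger(I-2\Pi_{\rm out})\,U .
$$

The operator $\Pi_{\rm in}V^k\Pi_{\rm in}$ multiplies a right singular vector of $G/(2\alpha)$ with singular value $\sin\varphi$ by $\cos2k\varphi$ [21].

Average over $0\le k<D$ using a counter in uniform superposition, where $D$ is the least power of two with $D\ge16\alpha K$. The average equals $1$ on the kernel. Elsewhere its modulus is at most $1/(D\sin\varphi)\le1/8$.

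Apply this filter to the last unit vector, and put $\rho=\|e\|/E\le1$. On the branch where all ancillas are zero, the first $N$ amplitudes form a real vector $y$ with

$$
\Big\|\,y-\frac{e}{E(1+\rho^2)}\Big\|\le\frac18 . \tag{7}
$$

*Changing basis.* We apply $W_1^T,\dots,W_h^T$ in turn by the reflection method of Ref. [25], using a fresh flag qubit at each level. Let $w_{t,i}$ be column $i$ of $W_t$. For $i=1,\dots,s_j$, controlled on $t$, reflect in the hyperplane orthogonal to

$$
\big(|0\rangle|w_{t,i}\rangle-|1\rangle|i\rangle\big)/\sqrt2 .
$$

These vectors are orthonormal. The product of the reflections sends $|0\rangle|w_{t,i}\rangle$ to $|1\rangle|i\rangle$, and it fixes $|0\rangle|v\rangle$ when $W_t^Tv=0$. So it applies $W_j^T$ on the branch with flag $1$. Each reflection uses two loads, with tables of $\mathcal O(m_{j-1})$ entries.

*Reading out.* Lemma 3 gives $\hat z$ within $1/8$ of $\Phi_h^Ty$ from $\widetilde{\mathcal O}(m_h)$ runs. Set $c=E\hat z$. By (7) and $\Phi_h\Phi_h^Te=e$,

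$$
\|e-\Phi_hc\|\le\frac{\rho^3}{1+\rho^2}E+\frac E4\le\frac{3E}4 .
$$

*Cost.* Execute the runs side by side and use Lemma 5 for every lookup. Because $e$ is harmonic, $r$ has at most $m_h$ nonzero entries. Each of the $\mathcal O(K)$ filter steps therefore costs $\widetilde{\mathcal O}(m_h)$ for all runs together. The changes of basis cost $\sum_js_j\,\widetilde{\mathcal O}(m_{j-1}+m_h)=\widetilde{\mathcal O}(N\ell^{d-2})$. ∎

### Appendix C: Preconditioning and error propagation

In this appendix $d=3$ and $A$ is a symmetric mesh matrix with $\kappa^{-1}I\preceq A\preceq I$. For $\sigma\in\{0,1\}^3$, tile the torus by cubes of side $\ell$ whose lowest corners lie in $\ell\mathbb Z^3+\sigma\ell/2$. Let $A_\sigma$ be the block-diagonal part of $A$ for this tiling.

The next lemma is the usual additive Schwarz argument, with the IMS localization formula in place of ellipticity [16].

**Lemma 7 (Schwarz preconditioner).** Let $\mu=\ell^{-2}$ and $P=\frac1{64}\sum_\sigma(A_\sigma+\mu I)^{-1}$. There is a constant $c>0$, depending only on $q$, such that the spectrum of $PA$ lies in $[c/(1+\mu\kappa),\,1]$.

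*Proof.* Put $S=A+\mu I$. It suffices to show $cS^{-1}\preceq P\preceq S^{-1}$.

For the upper bound, color the cubes of a tiling with eight colors by the parities of their positions. Cubes of one color are not coupled by $A$. Their contribution to $(A_\sigma+\mu I)^{-1}$ is thus the zero-padded inverse of a principal submatrix of $S$, which is at most $S^{-1}$. There are $64$ pairs of a tiling and a color, so $P\preceq S^{-1}$.

For the lower bound, define diagonal matrices by

$$
\chi_\sigma(v)=\prod_{i=1}^3\big|\sin\pi(v_i/\ell-\sigma_i/2)\big| .
$$

Then $\sum_\sigma\chi_\sigma^2=I$. For neighbors $v,w$,

$$
1\ \ge\ \sum_\sigma\chi_\sigma(v)\chi_\sigma(w)\ \ge\ \cos^3(\pi/\ell)\ \ge\ 1-15\mu .
$$

Each row of $A$ has norm at most one and at most $27q$ nonzero entries, so its absolute sum is at most $\sqrt{27q}$. Hence $\|\sum_\sigma\chi_\sigma A\chi_\sigma-A\|\le15\sqrt{27q}\,\mu$. With $c_1=1+15\sqrt{27q}$, this gives

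$$
\sum_\sigma\|\chi_\sigma u\|_S^2\le c_1\|u\|_S^2\qquad\text{for all }u .
$$

Applying this twice, the vectors $u_\sigma=\chi_\sigma^2u$ sum to $u$ and satisfy $\sum_\sigma\|u_\sigma\|_S^2\le c_1^2\|u\|_S^2$.

If two neighbors lie in different cubes of tiling $\sigma$, then $\chi_\sigma$ vanishes at one of them. So $\|u_\sigma\|_S=\|u_\sigma\|_{A_\sigma+\mu I}$. For $u=S^{-1}f$, the Cauchy–Schwarz inequality gives

$$
f^TS^{-1}f=\sum_\sigma f^Tu_\sigma\le(64f^TPf)^{1/2}\,c_1\,(f^TS^{-1}f)^{1/2}.
$$

The claim follows with $c=1/(64c_1^2)$. ∎

**Lemma 8 (High accuracy from inaccurate resolvents).** Let $0\preceq H\preceq I$, and suppose a product with $H$ costs $\mathcal O(N)$. For $0<\mu\le1/4$, put

$$
L=\big\lceil\sqrt{\log(1/\mu)}\,\big\rceil,\qquad R=\mu^{-1/L},\qquad\nu_k=R^{-k}\quad(0\le k\le L).
$$

Suppose that $\nu_k(H+\nu_kI)^{-1}v$ can be computed to error $\delta\|v\|$ at cost $\tau\delta^{-3}$ for all $k$, $v$ and $0<\delta\le1$, where $\tau\ge N$. Then $(H+\mu I)^{-1}v$ can be computed to relative error $\xi$ at cost

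$$
\tau\,2^{\mathcal O(\sqrt{\log(1/\mu)})}\log(2/\xi).
$$

*Proof.* Let $\rho=1/(16R^2)$, and let $Q_k$ be the given routine with $\delta=\rho/2$. We construct by induction a solver for $H+\nu_kI$ with relative error $\rho$ and cost $C_k$.

For $k=0$, the routine $Q_0$ suffices, since $\|v\|\le2\|(H+I)^{-1}v\|$.

For $k\ge1$, put $x=(H+\nu_kI)^{-1}v$ and $y=(H+\nu_{k-1}I)^{-1}v$. Then

$$
x=Ty,\qquad T=I+(R-1)\nu_k(H+\nu_kI)^{-1},\qquad I\preceq T\preceq RI .
$$

In particular $\|y\|\le\|x\|$. Obtain $\hat y$ from the previous solver and set $\hat x=\hat y+(R-1)Q_k(\hat y)$. Then

$$
\|\hat x-x\|\le R\rho\|y\|+R\delta(1+\rho)\|y\|\le2R\rho\|x\|\le\sqrt\rho\,\|x\| .
$$

Apply the same procedure to the residual $v-(H+\nu_kI)\hat x$ and add the result to $\hat x$. The relative error is now at most $\rho$.

Thus $C_k\le2C_{k-1}+\mathcal O(\tau R^6)$, and so $C_L=\mathcal O(2^LR^6\tau)$. Here $R\le2^{\sqrt{\log(1/\mu)}}$. A further $\mathcal O(\log(2/\xi))$ refinement steps with the last solver give relative error $\xi$. ∎

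**Lemma 9 (Inexact outer iteration; cf. [19]).** Let $P$ be symmetric with the spectrum of $PA$ in $[a,1]$, where $0<a\le1/9$. Put $\theta=(1-\sqrt a)/(1+\sqrt a)$. Run the recurrence of Algorithm 1 for $k_*$ steps, and write $e_k=A^{-1}b-x_k$. If every step satisfies

$$
\|z_k-Pr_k\|_A\le\frac{\|e_k\|_A}{16k_*^2},
$$

then $\|e_{k_*}\|_A\le(4k_*+2)\,\theta^{k_*}\|e_0\|_A$.

*Proof.* The matrix $Z=\big((1+\theta^2)I-(1+\theta)^2PA\big)/(2\theta)$ is self-adjoint in the $A$-inner product. Its spectrum lies in $[-1,1]$, because $(1+\theta)^2a=(1-\theta)^2$.

Put $f_k=\theta^{-k}e_k$. Since $1/2\le\theta<1$,

$$
f_{k+1}=2Zf_k-f_{k-1}+g_k,\qquad\|g_k\|_A\le\frac{\|f_k\|_A}{2k_*^2}.
$$

In terms of the Chebyshev polynomials $U_k$ of the second kind,

$$
f_k=U_k(Z)f_0-U_{k-1}(Z)f_{-1}+\sum_{i=0}^{k-1}U_{k-1-i}(Z)g_i .
$$

We have $\|U_k(Z)\|_A\le k+1$ and $f_{-1}=\theta e_0$. Therefore $F=\max_{0\le k\le k_*}\|f_k\|_A$ satisfies $F\le(2k_*+1)\|e_0\|_A+F/2$, which proves the claim. ∎

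### Appendix D: Time complexity analysis

To *solve* a system means to output a classical vector within relative error $\varepsilon$ of its solution, with probability at least $1-p$.

Both proofs below have a target side $\ell_*\ge1$, and take $\ell$ to be the least power of two with $\ell\ge\max(2,\ell_*)$. We first dispose of the case in which this exceeds $n/2$.

In that case $n/2<\ell_*$, and we apply Lemma 1 with side $n/2$. The remaining error is $\Phi_hc$ for some $c$. The boundary rows of $M\Phi_h$, available from the stored shells, form an invertible system for $c$ of order $\mathcal O(n^{d-1})$. Solving it directly gives total cost $\mathcal O(n^{(d-1)\omega})=\mathcal O(N\ell_*^{(d-1)\omega-d})$, which is within both theorems. We may therefore assume $\ell\le n/2$.

**Theorem 1 (SPD systems in 3D).** Let $d=3$, and let $A$ be a symmetric mesh matrix with $\kappa^{-1}I\preceq A\preceq I$. With QRAM, the system $Ax=b$ can be solved for any $b$ at cost

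$$
\widetilde{\mathcal O}\Big(N\,\kappa^{\frac{2\omega-3}{4\omega-4}}\;2^{\mathcal O(\sqrt{\log\kappa})}\Big).
$$

In particular, the cost is $\widetilde{\mathcal O}(N\kappa^{3/10+\eta})$ for every fixed $\eta>0$.

*Proof.* Take $\ell_*=\kappa^{1/(4\omega-4)}$ and $\mu=\ell^{-2}$.

*Setup.* For each of the eight tilings and each shift $\nu$ in Lemma 8, apply Lemmas 1 and 2 to $M=A+\nu I$. Build the tables of Lemma 4 for $W_j$, $W_j^T$ and $\nu X_j$. These are all contractions, since $\|M^{-1}\|\le1/\nu$. The cost is $\widetilde{\mathcal O}(N\ell^{2\omega-3})$, and the tables have $\widetilde{\mathcal O}(N\ell)$ entries.

*Inaccurate resolvents.* By (6), $\nu(A_\sigma+\nu I)^{-1}$ is a matrix with $q\times q$ diagonal blocks plus $h$ products of at most $2h$ of these contractions. Apply the first term classically. Apply each factor of the others by Lemma 4 with accuracy $\delta'=\delta/(4h^2)$. On input $v$, the total error is at most

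$$
h\big((1+\delta')^{2h}-1\big)\|v\|\le4h^2\delta'\|v\|=\delta\|v\| .
$$

A level-$j$ factor has $\beta=\mathcal O(N/8^j)$ and $s=\mathcal O(4^j)$, so $\beta s^{3/2}=\mathcal O(N)$. Lemma 8 therefore applies to $H=A_\sigma$ with $\tau=\widetilde{\mathcal O}(N)$.

*Outer iteration.* By Lemma 7 we may use $a=c/(1+\kappa/\ell^2)$ in Lemma 9. Since $\theta\le e^{-2\sqrt a}$, some $k_*=\widetilde{\mathcal O}(1+\sqrt\kappa/\ell)$ reduces the $A$-norm of the error by the factor $\varepsilon/\sqrt\kappa$. This gives relative error $\varepsilon$ in the 2-norm.

Compute each of the eight terms of $Pr_k$ by Lemma 8 with $\xi=\mu/(16k_*^2)$. Then

$$
\|z_k-Pr_k\|_A\le\|z_k-Pr_k\|\le\frac{\xi}{\mu}\|r_k\|\le\frac{\|e_k\|_A}{16k_*^2},
$$

as Lemma 9 requires. The total cost is

$$
\widetilde{\mathcal O}\Big(N\ell^{2\omega-3}+N\big(1+\sqrt\kappa/\ell\big)\,2^{\mathcal O(\sqrt{\log\ell})}\Big).
$$

Substituting $\ell=\Theta(\ell_*)$ proves the first claim. Taking $\omega$ close to $9/4$ proves the second. ∎

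**Corollary 1 (Repeated solves).** Suppose in addition that $A=A_\sigma$ for some tiling of side $n/2$, as holds for a nonperiodic problem padded into one cube. After a setup of cost $\widetilde{\mathcal O}(N^{2\omega/3})$, each right-hand side costs $\widetilde{\mathcal O}(N\,2^{\mathcal O(\sqrt{\log\kappa})})$.

*Proof.* Carry out the first two steps of the preceding proof for this tiling, with $\mu=1/(4\kappa)$. Since $\|I-(A+\mu I)^{-1}A\|\le1/5$, a refinement step using Lemma 8 with $\xi=1/4$ at least halves the error. ∎

**Theorem 2 (General systems without QRAM).** Let $d\ge2$, and let $M$ be a mesh matrix with $\|M\|\le1$ and $\|M^{-1}\|\le K$. Given a block encoding of $M$, the system $Mx=b$ can be solved for any $b$ at cost $\widetilde{\mathcal O}(NK^{\gamma_d})$ without QRAM, where $\gamma_d<1$ is given by (5).

*Proof.* Take $\ell_*=K^{1/((d-1)(\omega-1))}$ and run Algorithm 2. By Lemma 1, the error after step 2 is $\Phi_h\Phi_h^TM^{-1}b$. It is harmonic and has norm at most $K\|b\|=E$.

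By Lemma 6, each pass of step 3 keeps the error harmonic and of norm at most $E$. The loop ends after $\mathcal O(\log(2K/\varepsilon))$ passes. The error is then at most $\varepsilon\|b\|\le\varepsilon\|M^{-1}b\|$.

Since $d-2\le(d-1)\omega-d$, the total cost is

$$
\widetilde{\mathcal O}\big(N\ell^{(d-1)\omega-d}+NK/\ell\big).
$$

For $\ell=\Theta(\ell_*)$, both terms are of order $NK^{\gamma_d}$. ∎

**Corollary 2 (Stiffness matrices).** Let $A=B^TB$ with $\kappa^{-1}I\preceq A\preceq I$. Suppose $B$ has a constant number of rows per vertex, each supported on the neighbors of that vertex. Given $B$ and a block encoding of it, $Ax=b$ can be solved at cost $\widetilde{\mathcal O}(N\kappa^{\gamma_d/2})$ without QRAM.

A sum of positive semidefinite element matrices has this form, with $B$ obtained by stacking their square roots.

*Proof.* Put $\zeta=\kappa^{-1/2}$ and use the scaled augmented system [26]

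$$
\frac12\begin{pmatrix}\zeta I&B\\B^T&0\end{pmatrix}\begin{pmatrix}y\\x\end{pmatrix}=\begin{pmatrix}0\\-b/(2\zeta)\end{pmatrix}.
$$

Its matrix $M$ is a mesh matrix, and a block encoding of $M$ follows from that of $B$ by a linear combination. The solution is $x=A^{-1}b$ and $y=-Bx/\zeta$.

Every eigenvalue of $2M$ equals $\zeta$ or $\big(\zeta\pm\sqrt{\zeta^2+4\varsigma^2}\big)/2$, where $\varsigma\in[\zeta,1]$ is a singular value of $B$. Their moduli lie in $[\zeta/2,2]$, so $\|M\|\le1$ and $\|M^{-1}\|\le4\sqrt\kappa$. Since $\|(y,x)\|\le\sqrt{1+\kappa}\,\|x\|$, Theorem 2 with accuracy $\varepsilon/\sqrt{1+\kappa}$ proves the claim. ∎
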